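\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bh}{\mathbf h}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Sharp Cost of Adaptation in Multi-Source Transfer Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner who borrows data from several sources rarely knows how biased each of them is. Chakraborty and Maity measured the resulting loss by the \emph{intrinsic cost of adaptation}, the best attainable worst-case ratio to the risk of an oracle that knows the bias levels. They left two problems open: the order of this cost for a growing number of sources, and its behavior under unequal source sample sizes.

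We solve both. For centered sub-Gaussian local estimators, we determine the cost up to universal constants, for every dimension, every number of sources and every profile of sample sizes. With $m\ge2$ sources of size $n$, a target of size $n_0$ and dimension $d$, it is of order
\[
1+\frac{mn}{dn_0}+\min\Big\{\frac md,\frac{mn}{n_0}\Big\}.
\]
This improves both the known upper bound and the known lower bound by polynomial factors. The optimal estimator lets the sources denoise one another before it consults the target.

For Gaussian noise with known covariance, the boundary of adaptation is the same, but the cost beyond it can be smaller. For equal source sizes we determine this cost up to powers of $\log m$, and find a regime governed by $(n/n_0)^{1/3}$.
\end{abstract}

\section{Introduction}

Multi-source transfer learning uses data from related domains to improve estimation in a target domain. Pooling a source lowers the variance but introduces a bias of unknown size. The learner must therefore infer which sources to trust, and the target sample available for this decision is often small.

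We study the estimation of a parameter $\theta_0^\star\in\R^d$ from a target sample of size $n_0$ and $m$ source samples of sizes $n_1,\dots,n_m$. The source parameters obey $\|\theta_k^\star-\theta_0^\star\|\le h_k$, where $\|\cdot\|$ is the Euclidean norm. \citet{CM} found the minimax rate when $\bh=(h_1,\dots,h_m)$ is known. They defined the intrinsic cost of adaptation $\fC^\star$ as the smallest factor by which an estimator ignorant of $\bh$ must exceed this rate in the worst case.

For sources of equal size $n$ and fixed $m\ge2$, they proved $\fC^\star\asymp1\vee n/(dn_0)$, with constants depending on $m$. For growing $m$ their bounds differ polynomially. In particular, they do not decide whether the cost is bounded when $\sqrt{dn_0/n}\ll m\lesssim d\wedge(dn_0/n)$. They posed this gap, and the case of unequal sample sizes, as open problems.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textbf{Goal:} Find the exact order of the intrinsic cost as a function of $d,m,n_0,\dots,n_m$, together with an estimator that attains it.}}
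\end{center}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\toprule
 & Cost & Status\\
\midrule
\citet{CM} & $1\vee\frac m{dr}\vee\big(\frac mr\wedge\sqrt{\frac md}\big)$ & lower bound\\
\citet{CM} & $1\vee\big(1\wedge\frac md\big)\frac mr$ & upper bound\\
Corollary~\ref{cor:equal} & $1+\frac m{dr}+\big(\frac mr\wedge\frac md\big)$ & sharp up to constants\\
Theorem~\ref{thm:main} (any sample sizes) & $1+(A_H+B)/d$ & sharp up to constants\\
Theorem~\ref{thm:gauss} (Gaussian, $r\ge1$) & $1+\big\{\frac mr\wedge\big(\sqrt{\frac md}+\frac m{dr^{1/3}}\big)\big\}$ & sharp up to logarithms\\
\bottomrule
\end{tabular}
\caption{Earlier and new results. Except in the fourth row, there are $m\ge2$ sources of size $n$, and $r=n_0/n$. The quantities $A_H$ and $B$ are defined in \eqref{eq:AB}. The last row is shown for unrestricted biases.}
\label{tab}
\end{table}

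Table~\ref{tab} summarizes the results. The main one, Theorem~\ref{thm:main}, shows that the sample sizes enter the cost through two explicit quantities. One measures the difficulty of choosing between groups of sources by means of the target. The other measures the difficulty of forming those groups. The formula has no logarithmic slack, and it implies that the cost is bounded throughout the range left undecided by \citet{CM}.

Neither of the earlier bounds is sharp in general. For example, let $m=d^2$ and $n_0=\sqrt d\,n$. The earlier bounds are $d^{1/2}$ and $d^{3/2}$, whereas the true order is $d$. For Gaussian noise with known covariance, the order is $d^{5/6}$ up to logarithms.

Section~\ref{sec:setup} sets up the problem. Section~\ref{sec:main} states the characterization and describes the lower-bound constructions and the estimator. Section~\ref{sec:gauss} treats Gaussian noise, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the appendices.

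\subsection{Related Work}

\paragraph{Limits of adaptation in transfer learning.}
The closest work is \citet{CM}, from which we take the model, the criterion and the two-cluster shape of the lower bounds. \citet{HK} and \citet{HX} prove impossibility results for multitask classification. \citet{BFM} study the aggregation of high-dimensional sample means, and \citet{DW} and \citet{TLA} study multitask estimation with outlier tasks. For a scalar parameter and one possibly biased estimator, the same risk ratio is the adaptation regret of \citet{AKS}. The logarithm in our formula is the familiar one from the constrained risk inequality of \citet{BL}. A concurrent preprint (\emph{Honest Confidence Balls with Auxiliary Data}, arXiv:2612.13856) considers confidence sets in a related Gaussian model.

\paragraph{Untrusted data and mean-shift contamination.}
Building a list from untrusted data and choosing from it with trusted data is the semi-verified approach of \citet{CSV}; see also \citet{DKS} and \citet{CCKL}. Those guarantees are stated in terms of the fraction of inliers and assume enough inliers relative to the dimension. Here we must compete with every subset of sources, including subsets much smaller than $d$. Our Gaussian model is related to mean-shift contamination \citep{KG}. Its upper bound adapts the iterated dimension reduction of \citet{DIKP}, who treat a majority of exact inliers and have no trusted sample.

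\paragraph{Exponential weights and sleeping experts.}
We use a standard inequality for exponential weights \citep{Zhang,DT} and the sleeping-experts update of \citet{FSSW}. Sleeping experts have been used to obtain simultaneous guarantees over known groups \citep{BLy,TH,SCGS}. In our application the groups are the candidate sets of useful sources, and the output for a source is computed after that source has been observed.

\section{Problem Formulation}\label{sec:setup}

We write $[m]=\{1,\dots,m\}$. For a set $S$ of domains, let $N_S=\sum_{k\in S}n_k$ and $h_S=\max_{k\in S}h_k$, with $h_0=0$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to universal constants. The sample sizes may be any positive real numbers.

\subsection{The local estimators}

The learner observes independent vectors $\widetilde\theta_0,\dots,\widetilde\theta_m\in\R^d$. For a known $\tau>0$, they satisfy
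\begin{equation}\label{eq:sg}
\E\exp\{a^\top(\widetilde\theta_k-\theta_k^\star)\}\le\exp\Big(\frac{\tau^2\|a\|^2}{2n_k}\Big)\qquad\text{for all }a\in\R^d.
\end{equation}
Let $\cP(\bh)$ be the class of such joint laws with $\|\theta_k^\star-\theta_0^\star\|\le h_k$ for all $k$. Let $\cP_G(\bh)$ be the subclass in which $\widetilde\theta_k\sim\cN(\theta_k^\star,\tau^2I_d/n_k)$.

\begin{remark}[Centering]
\citet{CM} state their assumption as the tail bound $C_\tau\exp(-n_kt^2/2\tau^2)$ in every direction. Their proof of the oracle rate also uses $\E\widetilde\theta_k=\theta_k^\star$, and some such condition is necessary. Indeed, let all sample sizes equal $n$, and let the $\widetilde\theta_k$ be uniform on $\{0,b\}$ with $\|b\|=\tau/\sqrt n$. The tail bound then holds with either $0$ or $b$ as the common parameter, however large $m$ is.

Condition \eqref{eq:sg} implies the tail bound with $C_\tau=1$. Conversely, the tail bound and centering imply \eqref{eq:sg} after $\tau$ is multiplied by a constant depending on $C_\tau$. Theorem~\ref{thm:main} therefore also holds for the centered tail class, with constants depending on $C_\tau\ge1$.
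\end{remark}

\subsection{The oracle rate and the intrinsic cost}

By \citet{CM}, the minimax mean squared error over $\cP(\bh)$, and over $\cP_G(\bh)$, is of order
\[
\fR(\bh)=\min_{\{0\}\subset S\subset\{0,\dots,m\}}\Big\{\frac{d\tau^2}{N_S}+h_S^2\Big\}.
\]

\begin{definition}[Intrinsic cost; \citealp{CM}]
Fix $H\in[\tau\sqrt{d/n_0},\infty]$, and set
\[
\fC^\star=\inf_{\widehat\theta_0}\ \sup_{\bh\in[0,H]^m}\ \sup_{P\in\cP(\bh)}\frac{\E_P\|\widehat\theta_0-\theta_0^\star\|^2}{\fR(\bh)},
\]
where the estimator may not depend on $\bh$. Define $\fC_G^\star$ in the same way from $\cP_G(\bh)$.
\end{definition}

The choice $H=1$ gives their quantity $\fC^\star([0,1]^m)$, under their standing assumption $d\tau^2/n_0\le1$. The choice $H=\infty$ leaves the biases unrestricted.

\section{Adaptation with arbitrary sample sizes}\label{sec:main}

Label the sources so that $n_1$ is the largest source sample size. Put
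\[
N=\sum_{k=0}^mn_k,\qquad N_-=N-n_1,\qquad\lambda=\log\frac{eN}{N_-},
\]
and define
\begin{equation}\label{eq:AB}
A=\frac{\lambda N_-}{n_0},\qquad A_H=A\wedge\frac{N_-H^2}{\tau^2},\qquad
B=\sup_{t\ge n_0/d}\ \frac1t\sum_{k\in[m]:\,n_k\le t}n_k .
\end{equation}

\begin{theorem}[Intrinsic cost of adaptation]\label{thm:main}
There are universal constants $c,C>0$ such that, for all $d,m\ge1$, all sample sizes and all $H\ge\tau\sqrt{d/n_0}$,
\[
c\Big(1+\frac{A_H+B}d\Big)\le\fC^\star\le C\Big(1+\frac{A_H+B}d\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. For $m\ge2$ sources of size $n$ we have $1\le\lambda\le2$. Hence $A_H\asymp1+mn/n_0$, while $B=m\wedge(dmn/n_0)$. This gives the following corollary.

\begin{corollary}[Equal source sizes]\label{cor:equal}
If $m\ge2$ and $n_1=\dots=n_m=n$, then
\[
\fC^\star\asymp
\begin{cases}
1+mn/(dn_0),& n_0\le n,\\
1+m/d,& n\le n_0\le dn,\\
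1+mn/n_0,& n_0\ge dn.
\end{cases}
\]
In particular, when $mn\gg n_0$, the cost is bounded if and only if $m\lesssim d\wedge(dn_0/n)$.
\end{corollary}

\begin{remark}[Reading the formula]
Unless one source holds most of the data, $A_H\asymp N/n_0$. The quantity $B$ is at most $m$ and acts as an effective number of sources. Up to constants, it is the larger of two numbers: the greatest number of sources in one dyadic range of sizes above $n_0/d$, and the total size of the remaining sources in units of $n_0/d$. Thus counts from different size scales do not add up.

For $m=1$ the theorem gives $\fC^\star\asymp1+d^{-1}\min\{\log(1+n_1/n_0),\,n_0H^2/\tau^2\}$. This identifies the logarithmic factor in the single-source result of \citet{CM}.
\end{remark}

\subsection{A lower bound on the cost}

\begin{proposition}\label{prop:lower}
We have $\fC^\star\ge\fC_G^\star\ge1\vee A_H/(15d)$ and $\fC^\star\ge B/(512d)$.
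\end{proposition}

\paragraph{Proof sketch:}
For $A_H$, divide the sources into two groups of nearly equal total size and give each group its own parameter. The target agrees with one group, and only the target sample can tell which. If one source dominates, the two oracle risks are very different, and this imbalance produces the factor $\lambda$.

For $B$, put the target at $\delta v$ for a random unit vector $v$. As in \citet{CM}, put each source of size at most $t$ at $\pm\delta v$, with a random sign. The change is in the noise. We tilt a centered Gaussian density by a factor $1\pm a\,\mathrm{sgn}(v^\top x)$. The two tilts cancel on average, so the sources carry no information about $v$. This permits $\delta^2\asymp\tau^2/t$, while the oracle can still pool about half of these sources.

\subsection{A matching upper bound}

Selecting among all $2^m$ pooled averages with the target, as in \citet{CM}, incurs a penalty $\tau^2(m\wedge d)/n_0$. We let the sources carry out the search over subsets. The logarithm of the number of subsets is then divided by the pooled sample size instead of $n_0$, and only $2m$ candidates remain for the target.

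\paragraph{The estimator.}
Let $D=d+B$. Let $\cT$ be the family of nonempty sets $T\subset[m]$ such that
\begin{equation}\label{eq:adm}
\frac{n_0}d\vee\frac{N_T}{4D}\le n_k\le\frac{N_T}4\qquad\text{for all }k\in T.
\end{equation}
For $T\in\cT$, let $U_T$ be the shortest initial segment of $T$ whose total size is at least $N_T/2$, and let $V_T=T\setminus U_T$. Then
\begin{equation}\label{eq:split}
N_T/4\le N_{V_T}\le N_{U_T}.
\end{equation}
The set $T$ proposes the value $\mu_T=N_{U_T}^{-1}\sum_{k\in U_T}n_k\widetilde\theta_k$ to the sources in $V_T$.

\begin{enumerate}
\item \emph{Denoise the sources.} Start from the weights $w_T=1/|\cT|$. For $k=1,\dots,m$ in turn, let $\cT_k=\{T\in\cT:k\in V_T\}$. If $\cT_k$ is empty, set $Y_k=\widetilde\theta_k$. Otherwise, define a probability vector $q$ on $\cT_k$ and a vector $Y_k$ by
\[
q_T\propto w_T\exp\Big(-\frac{n_k\|\widetilde\theta_k-\mu_T\|^2}{4\tau^2}\Big),\qquad Y_k=\sum_{T\in\cT_k}q_T\mu_T .
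\]
Then redistribute the total weight of $\cT_k$ among its members in the proportions $q_T$. Leave all other weights unchanged.

\item \emph{Aggregate with the target.} Give each of $\widetilde\theta_k$ and $Y_k$ the prior mass $n_k/(2N_{[m]})$. Let $\check\theta$ be the weighted mean of these $2m$ candidates, where a candidate $y$ has weight proportional to its prior mass times $\exp(-n_0\|\widetilde\theta_0-y\|^2/4\tau^2)$.

\item \emph{Project.} Let $\widehat\theta_0$ be the projection of $\check\theta$ onto the ball with center $\widetilde\theta_0$ and radius $2\tau\sqrt{(d+\lambda)/n_0}$.
\end{enumerate}

\begin{theorem}[Oracle inequality]\label{thm:upper}
For every $\bh\in[0,\infty]^m$ and every $P\in\cP(\bh)$,
\[
\E_P\|\widehat\theta_0-\theta_0^\star\|^2\le C\min_{\{0\}\subset S\subset\{0,\dots,m\}}\Big\{h_S^2+\frac{\tau^2(d+A+B)}{N_S}\Big\}.
\]
\end{theorem}

Only the variance term is inflated, and the estimator needs no sample splitting. The key to the proof is that a source outside $V_T$ never changes $w_T$. Biased sources therefore cannot remove weight from a good set, however many of them there are.

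\section{Adaptation under Gaussian noise}\label{sec:gauss}

The lower bound $B/d$ uses the fact that the noise law is unknown. We now ask how much is gained when the noise is exactly $\cN(0,\tau^2I_d/n_k)$. First, the boundary of adaptation does not move.

\begin{proposition}\label{prop:gauss}
For all sample sizes, $\fC_G^\star\gtrsim1+A_H/d+\sqrt{B/d}$. Consequently $\sqrt{\fC^\star}\lesssim\fC_G^\star\le\fC^\star$, so either cost is bounded exactly when the other is. If $n_k\ge n_0$ for all $k$, then $\fC_G^\star\asymp\fC^\star$.
\end{proposition}

For equal source sizes, this leaves the case $n\le n_0$.

\begin{theorem}[Gaussian cost of adaptation]\label{thm:gauss}
Let $n_1=\dots=n_m=n\le n_0$, and put
\[
r=\frac{n_0}n,\qquad\gamma=r^{-1/3}\wedge\frac{nH}{\tau\sqrt{n_0}},\qquad
\Psi=1+\min\Big\{\frac mr,\ \sqrt{\frac md}+\frac{\gamma m}d\Big\}.
\]
Then $c\,\Psi/\log^4(em)\le\fC_G^\star\le C\,\Psi\log(em)$.
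\end{theorem}

Both results are proved in Appendix~\ref{app:gauss}.

\paragraph{Proof sketch:}
Take $H=\infty$ and measure squared distances in units of $\tau^2/n$. In dimension $p$, the squared distance between two nearby sources can be estimated to within about $\sqrt p$. After distant sources are discarded, the remaining parameters have variance above $\varepsilon$ in at most about $\sqrt p/\varepsilon$ directions. Repeating this step, as in \citet{DIKP}, reduces the dimension to about $\varepsilon^{-2}$. The target estimates the remaining coordinates with error $\varepsilon^{-2}/r$, which balances $\varepsilon$ at $\varepsilon=r^{-1/3}$.

For the lower bound we extrapolate in the variance. We approximate $\cN(\mu,I_p)$ by a signed combination of Gaussians whose variances exceed $1$ by $O(p^{-1/2})$. This hides an atom of constant mass at any $\mu$ with $\|\mu\|^2$ slightly below $p^{-1/2}$, inside a mixture that is almost independent of $\mu$. Taking $p\asymp r^{2/3}$ also makes the target uninformative.

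\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} answers both questions of \citet{CM}. The cost depends on the sample sizes through $A_H$ and $B$, and oracle performance is attainable exactly when both are $O(d)$. Knowing that the noise is Gaussian does not enlarge this region, although it can lower the cost outside it.

Some questions remain. The family $\cT$ can be exponentially large, and we do not know whether a polynomial-time estimator attains Theorem~\ref{thm:upper}. Our procedures use the value of $\tau$. In the Gaussian subclass, we have not determined the logarithmic factors, nor the exact order for general unequal sample sizes.

\appendix

\section{Supplementary material for Section~\ref{sec:main}}\label{app:main}

By rescaling we take $\tau=1$. We write $X_k=\widetilde\theta_k$, $\theta_k=\theta_k^\star$ and $\epsilon_k=X_k-\theta_k$. Condition \eqref{eq:sg} gives $\E\epsilon_k=0$ and $\E\|\epsilon_k\|^2\le d/n_k$. Averaging \eqref{eq:sg} over $a\sim\cN(0,n_kI_d/2)$ gives $\E e^{n_k\|\epsilon_k\|^2/4}\le2^{d/2}$. Hence
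\begin{equation}\label{eq:norm}
P\{\|\epsilon_k\|^2>4(d+u)/n_k\}\le e^{-u},\qquad u\ge0.
\end{equation}
The \emph{cost} of an estimator means its worst-case risk ratio over the class under consideration.

\subsection{Proof of Proposition~\ref{prop:lower}}

The inequality $\fC^\star\ge\fC_G^\star$ follows from the inclusion of the classes. The minimax risk over $\cP_G(\mathbf 0)$ is $d/N=\fR(\mathbf 0)$, so $\fC_G^\star\ge1$.

\paragraph{Step 1: The term $A_H$.}
Assign the sources one at a time to the currently lighter of two groups. This gives a partition $[m]=I\cup J$ with $0\le N_I-N_J\le n_1$, where $J$ may be empty. Thus $n_0+N_I\ge N/2$ and $n_0+N_J\ge N_-/2$.

Let $\delta^2=A_H/N_-=(\lambda/n_0)\wedge H^2$. Use Gaussian noise, and put the sources in $I$ at $0$ and those in $J$ at $\delta e_1$. Put the target at $0$ under $P_0$ and at $\delta e_1$ under $P_1$. An estimator $\widehat\theta$ of cost $K$ has risks $R_0\le2Kd/N$ and $R_1\le2Kd/N_-$ under these laws. Moreover, $\E_0(dP_1/dP_0)^2=e^{n_0\delta^2}\le eN/N_-$. As in \citet{BL}, Cauchy--Schwarz gives
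\[
\delta\le\E_1\|\widehat\theta-\delta e_1\|+\E_1\|\widehat\theta\|
\le\sqrt{R_1}+\sqrt{R_0\,eN/N_-}\le(1+\sqrt e)\sqrt{2Kd/N_-}.
\]
Therefore $K\ge A_H/(15d)$.

\paragraph{Step 2: The term $B$.}
Let $\xi_k$ be independent uniform signs. For nonempty $J\subset[m]$, put $Q_J=\sum_{k\in J}n_k^2$. Chebyshev's inequality gives
\begin{equation}\label{eq:signs}
P\Big(\sum_{k\in J:\,\xi_k=1}n_k<\frac{N_J}4\Big)\le\frac{4Q_J}{N_J^2}.
\end{equation}
Fix $t\ge n_0/d$, and let $J=\{k\in[m]:n_k\le t\}$ and $b=N_J/t$. We show that $\fC^\star\ge b/(512d)$. Since $\fC^\star\ge1$, we may assume $b\ge512$. Because $Q_J\le tN_J$, the right side of \eqref{eq:signs} is then at most $1/128$.

Let $\delta^2=1/(4t)$, and let $v$ be uniform on $\{\pm d^{-1/2}\}^d$. Given $v$ and the signs, draw the observations independently. Take $X_0\sim\cN(\delta v,I_d/n_0)$, and $X_k\sim\cN(0,I_d/n_k)$ for sources outside $J$. For $k\in J$, let $X_k$ have density
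\[
\phi_k(x)\{1+\xi_ka_k\,\mathrm{sgn}(v^\top x)\},\qquad a_k=\delta\sqrt{\pi n_k}<1,
\]
where $\phi_k$ is the density of $\cN(0,I_d/(2n_k))$.

We check \eqref{eq:sg} for $k\in J$. The part of $X_k$ orthogonal to $v$ is a centered Gaussian vector, independent of $v^\top X_k$. Also, $\sqrt{2n_k}\,v^\top X_k$ has the law of $\zeta|g|$, where $g$ is standard normal and $\zeta$ is an independent sign with mean $\xi_ka_k$. Since $\E|g|=\sqrt{2/\pi}$, we get $\E X_k=\xi_k\delta v$. Write
\[
\zeta|g|-\E(\zeta|g|)=\zeta(|g|-\E|g|)+(\zeta-\E\zeta)\E|g|.
\]
Given $\zeta$, the first term is a centered $1$-Lipschitz function of $g$, so its moment generating function is at most $e^{u^2/2}$ by Gaussian concentration. The second term obeys the same bound by Hoeffding's lemma; see \citet{BLM} for both facts. The sum therefore has moment generating function at most $e^{u^2}$. This proves \eqref{eq:sg} with $\theta_k=\xi_k\delta v$.

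All biases are at most $2\delta\le\sqrt{d/n_0}\le H$. After averaging over the signs, the sources are independent of $(v,X_0)$. The mutual information between $v$ and the data is thus at most $n_0\delta^2/2\le d/8$. Lemma~\ref{lem:fano}, with $p=d$ and $W=N_J/4$, gives $\fC^\star\ge b/(256d)$. Taking the supremum over $t$ finishes the proof. \qed

\begin{lemma}\label{lem:fano}
Let $1\le p\le d$, and let $v$ be uniform on $\{\pm p^{-1/2}\}^p\times\{0\}^{d-p}$. Given $v$, draw a random model satisfying \eqref{eq:sg} with $\theta_0=\delta v$, and draw data $X$ from it. Assume the following.
\begin{enumerate}
\item[(a)] The law of $(v,X)$ is within total variation distance $1/128$ of the law of a pair $(v,X')$ with mutual information $I(v;X')\le p/4$.
\item[(b)] With probability at least $127/128$, all biases are at most $H$ and the sources with zero bias have total size at least $W$.
\end{enumerate}
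Then $\fC^\star\ge W\delta^2/(16d)$. If the models lie in the Gaussian subclass, the same bound holds for $\fC_G^\star$.
\end{lemma}

\begin{proof}
Take an estimator of cost $K$ and project it onto the ball of radius $\delta$ about $0$. On these models the loss does not increase, and it is now at most $4\delta^2$. By (b), the Bayes risk is at most $Kd/W+\delta^2/32$.

Apply the estimator to $X'$. Let $\bar q$ be the probability that a coordinate has the wrong sign, averaged over the first $p$ coordinates. The coordinates of $v$ are independent, so $\sum_jI(v_j;X')\le p/4$. Fano's inequality and concavity show that the binary entropy of $\bar q$ is at least $\log2-1/4$. Hence $\bar q\ge1/8$. Each wrong sign contributes at least $\delta^2/p$ to the loss. By (a), the Bayes risk under $X$ is at least $\delta^2/8-\delta^2/32$. Comparing the two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

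We use Lemmas~\ref{lem:gibbs}--\ref{lem:count}, which are proved below. Fix $S\ni0$ and write $h=h_S$. Let $R^2=4(d+\lambda)/n_0$. Projection is nonexpansive, so
\[
\|\widehat\theta_0-\theta_0\|\le\|\check\theta-\theta_0\|+(\|\epsilon_0\|-R)_+ .
\]
By \eqref{eq:norm}, $\E(\|\epsilon_0\|-R)_+^2\le\E(\|\epsilon_0\|^2-R^2)_+\le4e^{-\lambda}/n_0$. We also have $\|\widehat\theta_0-\theta_0\|\le R+\|\epsilon_0\|$. Therefore
\begin{equation}\label{eq:proj}
\E\|\widehat\theta_0-\theta_0\|^2\le\min\Big\{2\E\|\check\theta-\theta_0\|^2+\frac{3A}N,\ \frac{10d+8\lambda}{n_0}\Big\}.
\end{equation}
Denote the $2m$ candidates by $y_i$ and their prior by $\pi$. They are independent of $X_0$. For every fixed probability vector $\rho$, Lemma~\ref{lem:gibbs} gives
\begin{equation}\label{eq:agg}
\E\|\check\theta-\theta_0\|^2\le2\sum_i\rho_i\,\E\|y_i-\theta_0\|^2+\frac8{n_0}\KL(\rho\|\pi).
\end{equation}

\paragraph{Case 1: $N_S>2N_-$.}
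Then $1\in S$ and $n_1>N/2$. The family $\cT_1$ is empty, so $Y_1=X_1$. Let $\rho$ be uniform on these two candidates. Then $\KL(\rho\|\pi)\le\log(N/n_1)\le2N_-/N$. The right side of \eqref{eq:agg} is at most $2h^2+(4d+16A)/N$, and \eqref{eq:proj} gives the claim.

\medskip
In the remaining cases $N_S\le2N_-$. The function $x\log(eN/x)$ increases on $(0,N]$. Considering $N_S\le N_-$ and $N_S>N_-$ separately, we obtain
\begin{equation}\label{eq:logs}
\frac{\log(eN/N_S)}{n_0}\le\frac{2A}{N_S},\qquad\frac\lambda{n_0}\le\frac{2A}{N_S}.
\end{equation}

\paragraph{Case 2: $N_S\le2N_-$ and $N_S\le4Dn_0/d$.}
The second bound in \eqref{eq:proj} is at most $(40D+16A)/N_S$.

\paragraph{Case 3: $4Dn_0/d<N_S\le2N_-$.}
Put $t=N_S/(4D)>n_0/d$ and $T=\{k\in S\setminus\{0\}:n_k>t\}$. The sources of size at most $t$ have total size at most $Bt\le N_S/4$. Also $n_0\le N_S/4$, because $D\ge d$. Hence $N_T\ge N_S/2$.

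Suppose that some $k\in T$ has $n_k>N_T/4\ge N_S/8$. Put all the mass of $\rho$ on $X_k$. Then \eqref{eq:agg} gives
\[
\E\|\check\theta-\theta_0\|^2\le2h^2+\frac{16d}{N_S}+\frac8{n_0}\log\frac{16N}{N_S}.
\]
Otherwise $T\in\cT$, and $N_{V_T}\ge N_S/8$ by \eqref{eq:split}. Let $\rho$ give mass $n_k/N_{V_T}$ to $Y_k$ for $k\in V_T$. Then $\KL(\rho\|\pi)\le\log(16N/N_S)$, and Lemmas~\ref{lem:denoise} and~\ref{lem:count} give
\[
\E\|\check\theta-\theta_0\|^2\lesssim h^2+\frac{D+A}{N_S}+\frac1{n_0}\log\frac{16N}{N_S}.
\]
In both situations the claim follows from \eqref{eq:proj} and \eqref{eq:logs}. \qed

\subsubsection{Supporting lemmas}

The first lemma is a form of the usual exponential-weights inequality \citep{Zhang}. We include the proof because we need the middle expression.

\begin{lemma}\label{lem:gibbs}
Let $X=\vartheta+\epsilon$ satisfy \eqref{eq:sg} with sample size $n$. Fix finitely many vectors $\mu_i$ and a positive probability vector $\pi$. Put
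\[
\ell_i=\frac n4\big(\|X-\mu_i\|^2-\|X-\vartheta\|^2\big),\qquad Z=\sum_i\pi_ie^{-\ell_i},\qquad q_i=\frac{\pi_ie^{-\ell_i}}Z .
\]
Then, for every probability vector $\rho$,
\[
\E\Big\|\sum_iq_i\mu_i-\vartheta\Big\|^2\le\frac8n\E[-\log Z]\le2\sum_i\rho_i\|\mu_i-\vartheta\|^2+\frac8n\KL(\rho\|\pi).
\]
\end{lemma}

\begin{proof}
Let $b_i=\mu_i-\vartheta$ and $g_i=\frac n2b_i^\top\epsilon-\frac n8\|b_i\|^2$. Then $\E e^{g_i}\le1$ and $g_i+\ell_i=\frac n8\|b_i\|^2$. By Jensen's inequality,
\[
\frac n8\Big\|\sum_iq_ib_i\Big\|^2\le\sum_iq_i(g_i+\ell_i)\le\log\sum_iq_ie^{g_i+\ell_i}=\log\sum_i\pi_ie^{g_i}-\log Z .
\]
The first term on the right has nonpositive expectation, which proves the first bound. Jensen's inequality also gives $-\log Z\le\sum_i\rho_i\ell_i+\KL(\rho\|\pi)$. Since $\E\ell_i=\frac n4\|b_i\|^2$, the second bound follows.
\end{proof}

\begin{lemma}[Simultaneous denoising]\label{lem:denoise}
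For every $T\in\cT$, whatever the parameters of the sources outside $T$,
\[
\sum_{k\in V_T}n_k\,\E\|Y_k-\theta_0\|^2\le16\log|\cT|+4d+18N_{V_T}h_T^2 .
\]
\end{lemma}

\begin{proof}
Consider a step $k$ with $\cT_k$ nonempty. The current weights and the vectors $\mu_{T'}$ for $T'\in\cT_k$ depend only on $X_1,\dots,X_{k-1}$, because $U_{T'}$ precedes $V_{T'}$. Condition on these observations. Apply Lemma~\ref{lem:gibbs} with $X=X_k$, $\vartheta=\theta_k$, and $\pi$ equal to the normalized weights on $\cT_k$. Writing $\ell_{k,T'}$ and $Z_k$ for the quantities in that lemma, we get
\[
n_k\,\E\|Y_k-\theta_k\|^2\le8\,\E[-\log Z_k].
\]
These expectations are finite, since $|\log Z_k|\le\max_{T'}|\ell_{k,T'}|$.

Step $k$ multiplies $w_T$ by $e^{-\ell_{k,T}}/Z_k$ if $k\in V_T$, and leaves it unchanged otherwise. The weights always sum to one, so the final value of $w_T$ is at most one. Taking logarithms,
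\[
\sum_{k\in V_T}(-\log Z_k)\le\log|\cT|+\sum_{k\in V_T}\ell_{k,T}.
\]
For $k\in V_T$ we have $\E\ell_{k,T}=\frac{n_k}4\E\|\mu_T-\theta_k\|^2\le\frac{n_k}4(d/N_{U_T}+4h_T^2)$. Using $N_{V_T}\le N_{U_T}$, we conclude that
\[
\sum_{k\in V_T}n_k\,\E\|Y_k-\theta_k\|^2\le8\log|\cT|+2d+8N_{V_T}h_T^2 .
\]
Finally, $\|Y_k-\theta_0\|^2\le2\|Y_k-\theta_k\|^2+2h_T^2$.
\end{proof}

\begin{lemma}\label{lem:count}
We have $|\cT|\le\exp(10D+A)$.
\end{lemma}

\begin{proof}
To each $T\in\cT$ attach the scale $t=2^jn_0/d$, with $j\ge0$ an integer, for which $t\le\min_{k\in T}n_k<2t$. By \eqref{eq:adm}, $N_T\le8Dt$ and $|T|\ge4$. In particular $t\le N_-$. The number of possible scales is therefore at most
\[
1+\log_2(dN_-/n_0)\le2dN_-/n_0\le e^{d+A}.
\]
The number of sets with scale $t$ is at most
\[
\sum_{T\subset\{k\in[m]:\,n_k\ge t\}}e^{8D-N_T/t}\le\exp\Big(8D+\sum_{k\in[m]:\,n_k\ge t}e^{-n_k/t}\Big).
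\]
By the definition of $B$, at most $2B$ sources have size in $[2^it,2^{i+1}t)$. The last sum is thus at most $2B\sum_{i\ge0}e^{-2^i}\le2B$. Multiplying the two counts proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The lower bound is Proposition~\ref{prop:lower}. If $A\le2A_H$, the upper bound follows from Theorem~\ref{thm:upper}.

Otherwise $A_H=N_-H^2$ and $\lambda>2n_0H^2\ge2$. Then $N>eN_-$, so $n_1>N/2>n_0$. Use the estimator $X_1$, whose risk is at most $d/n_1+h_1^2$. Let $S$ attain the minimum in $\fR(\bh)$. If $1\in S$, the risk is at most $2\fR(\bh)$. If $1\notin S$, the risk is at most $2H^2$ and $\fR(\bh)\ge d/N_-$, so the ratio is at most $2A_H/d$. \qed

\section{Supplementary material for Section~\ref{sec:gauss}}\label{app:gauss}

\subsection{Proof of Proposition~\ref{prop:gauss}}

We extend the Gaussian random-sign bound of \citet{CM} to unequal sizes. We claim that, for every nonempty $J\subset[m]$,
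\begin{equation}\label{eq:rs}
\fC_G^\star\gtrsim\min\Big\{\frac{N_J}{n_0},\frac{N_J}{\sqrt{dQ_J}}\Big\}.
\end{equation}
Since $\fC_G^\star\ge1$, we may assume $N_J^2\ge512Q_J$. Let $\delta^2=\frac14\min\{d/n_0,\sqrt{d/Q_J}\}$, and let $v$ be uniform on $\{\pm d^{-1/2}\}^d$. Use Gaussian noise with $\theta_0=\delta v$, with $\theta_k=\xi_k\delta v$ on $J$, and with $\theta_k=0$ for the other sources. All biases are at most $2\delta\le H$.

Given $v$, the law of $X_k$ for $k\in J$ has $\chi^2$-divergence $\cosh(n_k\delta^2)-1$ from $\cN(0,I_d/n_k)$. Its Kullback--Leibler divergence is thus at most $\log\cosh(n_k\delta^2)\le n_k^2\delta^4/2$. Hence
\[
I(v;X)\le n_0\delta^2/2+Q_J\delta^4/2\le d/4 .
\]
Now \eqref{eq:signs} and Lemma~\ref{lem:fano} prove \eqref{eq:rs}.

Take $J=\{k\in[m]:n_k\le t\}$ with $t\ge n_0/d$, and put $b=N_J/t$. The right side of \eqref{eq:rs} is at least $\min\{b/d,\sqrt{b/d}\}$. With Proposition~\ref{prop:lower}, this gives the first assertion, and Theorem~\ref{thm:main} then gives the second. If all $n_k\ge n_0$, then $B\le m\le N_-/n_0\le A_H$, which gives the third. \qed

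\subsection{Proof of Theorem~\ref{thm:gauss}}

Rescale so that $\tau=n=1$ and $n_0=r$. In these units $H^2\ge d/r$ and
\[
\gamma=r^{-1/3}\wedge Hr^{-1/2}\in[1/r,1].
\]
Let $m_0$ be a large universal constant. If $m\le d\vee r\vee m_0$, then $\Psi\asymp1$, and $\fC_G^\star\asymp1$ by Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}. We therefore assume $m>d\vee r\vee m_0$.

\subsubsection{Proof of the lower bound}

By \eqref{eq:rs}, $\fC_G^\star\gtrsim(m/r)\wedge\sqrt{m/d}$. It remains to prove $\fC_G^\star\gtrsim mg/(dL^4)$, where $g=\gamma\wedge(d/r)$ and $L=\lceil\log m\rceil+7$. Put
\[
p=\lfloor rg\rfloor,\qquad t_\star=\frac g{18L},\qquad\delta^2=\frac{t_\star}{8L^3}.
\]
Then $1\le p\le d$, $p\ge rg/2$, $g^2p\le1$ and $gp\le H^2$. All parameters below lie in $\R^p\times\{0\}^{d-p}$. The other coordinates of the data are pure noise and may be ignored.

\paragraph{Step 1: Extrapolation in the variance.}
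Transfer the Chebyshev polynomial of degree $L$ to the interval $[t_\star/L^2,t_\star]$, and let $t_0,\dots,t_L$ be its extreme points there. Let $a_j$ be the value at $0$ of the $j$th Lagrange basis polynomial for these nodes. Then $\sum_ja_jf(t_j)=f(0)$ for every polynomial $f$ of degree at most $L$. The $a_j$ alternate in sign, so $\bar a=\sum_j|a_j|$ is the absolute value of the Chebyshev polynomial at $0$. With $y=(L+1)/(L-1)$, this gives
\[
1\le\bar a=\tfrac12(y^L+y^{-L})\le9 .
\]
For complex $z$ with $|z|\le\varrho:=1/(2\sqrt p)$, define on $\R^p$ the function
\[
f_z(x)=\{2\pi(1+z)\}^{-p/2}\exp\Big\{-\frac{\|x\|^2}{2(1+z)}\Big\}.
\]
Direct integration gives
\[
\|f_z\|_{L^1}=\Big(1+\frac{(\operatorname{Im}z)^2}{(1+\operatorname{Re}z)^2}\Big)^{p/4}\le e^{1/4}<2 .
\]
By Cauchy's formula, $f_z=\sum_ic_iz^i$ with $\|c_i\|_{L^1}\le2\varrho^{-i}$. Since $t_\star\le\varrho/4$,
\begin{equation}\label{eq:extra}
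\Big\|f_0-\sum_ja_jf_{t_j}\Big\|_{L^1}\le18\sum_{i>L}4^{-i}\le6e^{-L}.
\end{equation}

\paragraph{Step 2: Hiding an atom.}
Fix $\mu$ with $\|\mu\|=\delta$, and write $\Gamma_j^\mu=\cN(\mu,t_jI_p)$. Let $\nu_j$ be the measure whose density is the minimum of the densities of $\Gamma_j^\mu$ and $e\,\Gamma_j^0$. Under $\Gamma_j^\mu$, the log likelihood ratio against $\Gamma_j^0$ has law $\cN(u/2,u)$, with $u=\delta^2/t_j\le1/(8L)$. It exceeds $1$ with probability at most $e^{-1/(8u)}\le e^{-L}$. Thus $\Gamma_j^\mu-\nu_j$ is a nonnegative measure of mass at most $e^{-L}$.

Let $\beta=1/(e\bar a)$ and $q=\sum_ja_j\nu_j(\R^p)$, so that $|q-1|\le\bar ae^{-L}$. With $\Delta_\mu$ the point mass at $\mu$, define
\[
G=\sum_j\frac{|a_j|}{\bar a}\Gamma_j^0,\qquad G_\mu=\beta q\,\Delta_\mu+\Big(G-\beta\sum_ja_j\nu_j\Big).
\]
Since $\beta\sum_j|a_j|\nu_j\le G$, the measure in parentheses lies between $0$ and $2G$. Hence $G_\mu$ is a probability measure with an atom of mass $\beta q\ge1/25$ at $\mu$. By \eqref{eq:extra}, translated by $\mu$,
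\begin{equation}\label{eq:tv}
\|(G_\mu-G)*f_0\|_{L^1}\le\beta(2\bar a+6)e^{-L}\le3e^{-L}.
\end{equation}

\paragraph{Step 3: Conclusion.}
Draw $v$ as in Lemma~\ref{lem:fano}. Set $\theta_0=\delta v$, and draw $\theta_1,\dots,\theta_m$ independently from $G_{\delta v}$. Let $X'$ be the data obtained when the source parameters are drawn from $G$ instead. By \eqref{eq:tv}, the laws of $(v,X)$ and $(v,X')$ are within total variation distance $3me^{-L}<1/128$. Also $I(v;X')\le r\delta^2/2\le p/4$. This verifies (a).

By Chebyshev's inequality, at least $m/50$ sources have zero bias, except with probability $100/m\le1/256$. By \eqref{eq:norm} in dimension $p$, the measure $G$ gives mass at most $e^{-L}$ to $\{\|x\|^2>4t_\star(p+L)\}$. So, except with probability $2me^{-L}\le1/256$, all biases are at most
\[
\delta+2\sqrt{t_\star(p+L)}\le3\sqrt{2t_\star pL}=\sqrt{gp}\le H .
\]
This verifies (b) with $W=m/50$. Lemma~\ref{lem:fano} gives $\fC_G^\star\gtrsim m\delta^2/d\asymp mg/(dL^4)$. \qed

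\subsubsection{Proof of the upper bound}

The estimator $X_0$ has cost at most $1+m/r$. Put
\[
\varepsilon=\sqrt{d/m}+\gamma\in[1/r,2],\qquad L=3\log(em).
\]
It suffices to construct an estimator of cost $O(L\varepsilon m/d)$. We may randomize, since averaging over the randomization can only lower the squared-error risk.

We use two standard facts, each valid with probability at least $1-2e^{-L}$. First, $|\chi_p^2-p|\le2\sqrt{pL}+2L$ \citep{LM}. Second, an $a\times p$ matrix $\mathbf G$ of independent standard normal entries satisfies
\begin{equation}\label{eq:wishart}
\|\mathbf G^\top\mathbf G-aI_p\|_{\mathrm{op}}\le C\big\{\sqrt{a(p+L)}+p+L\big\};
\end{equation}
see \citet[Section 4.6]{Ver}.

\paragraph{Step 1: The estimator.}
Let $j_\star=\lceil\log_2\log_2(4m)\rceil$, $\sigma^2=2j_\star$ and $\kappa=C_1\sigma^2\sqrt L\,\varepsilon$, where $C_1\ge48$ is a large constant. If $Z_1,\dots,Z_{2j_\star}$ are independent standard normal vectors with average $\bar Z$, then the vectors $X_k+\sigma(Z_i-\bar Z)$ are independent with law $\cN(\theta_k,\sigma^2I_d)$. Create such copies independently for every source. In the same way, create two independent target copies $X_0',X_0''\sim\cN(\theta_0,2I_d/r)$.

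For each $l\in[m]$ and each power of two $u\in[1,2m]$, run the following recursion on orthogonal projectors, starting from $\Pi_0=I_d$. In round $j=0,\dots,j_\star-1$, take the $j$th pair of copies $X_k',X_k''$ of each source. Let $d_j$ be the rank of $\Pi_j$, and let $z_j=12\sigma^2(\sqrt{d_jL}+L)$. Define
\[
I_j=\big\{k\in[m]:\|\Pi_j(X_k'-X_l')\|^2\le2\sigma^2d_j+6u+z_j\big\}.
\]
This set contains $l$. Let $\bar X_j$ be the average of $X_k''$ over $I_j$, and put
\[
\widehat M_j=\frac1m\Pi_j\Big\{\sum_{k\in I_j}(X_k''-\bar X_j)(X_k''-\bar X_j)^\top-(|I_j|-1)\sigma^2I_d\Big\}\Pi_j .
\]
Let $\Pi_{j+1}$ project onto the span of the eigenvectors of $\widehat M_j$ with eigenvalue above $3\kappa$. The ranges of the projectors are nested. The run outputs
\[
y_{l,u}=\sum_{j<j_\star}(\Pi_j-\Pi_{j+1})\bar X_j+\Pi_{j_\star}X_0' .
\]
Aggregate $X_0'$ and all the $y_{l,u}$ as in Lemma~\ref{lem:gibbs}, using $X_0''$ and the uniform prior. The result $\widehat\theta$ satisfies
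\begin{equation}\label{eq:gsel}
\E\|\widehat\theta-\theta_0\|^2\le2\,\E\min_y\|y-\theta_0\|^2+CL/r,
\end{equation}
where the minimum is over the candidates.

Fix $S\subset[m]$, and let $s=|S|$ and $h=h_{S\cup\{0\}}$. We compare the risk with $h^2+d/(r+s)$. The candidate $X_0'$ bounds \eqref{eq:gsel} by $C(d+L)/r$. Since $\varepsilon m/d\ge1$, this suffices if $s<r$ or $h^2>d/r$. Assume from now on that $s\ge r$ and $h^2\le d/r$. Consider a run with $l\in S$ and $h^2\le u\le1+2h^2$.

\paragraph{Step 2: One round.}
Condition on the earlier rounds, and let $b_k=\|\Pi_j(\theta_k-\theta_l)\|^2$. The chi-square and normal tail bounds show that, with probability at least $1-4me^{-L}$,
\[
\big|\,\|\Pi_j(X_k'-X_l')\|^2-2\sigma^2d_j-b_k\big|\le b_k/2+z_j\qquad\text{for all }k\ne l .
\]
On this event $S\subset I_j$, because $b_k\le4u$ on $S$. Also $b_k\le12u+4z_j$ for every $k\in I_j$. Let $\bar\theta_j$ be the average of $\theta_k$ over $I_j$, and set
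\[
M_j=\frac1m\sum_{k\in I_j}\Pi_j(\theta_k-\bar\theta_j)(\theta_k-\bar\theta_j)^\top\Pi_j .
\]
The average minimizes the sum of squared distances, so $\tr M_j\le(12u+4z_j)\wedge H^2$.

Now condition also on $I_j$. Take orthonormal bases of the range of $\Pi_j$ and of the vectors in $\R^{I_j}$ that sum to zero. In these bases,
\[
m\widehat M_j=(\Theta+\sigma\mathbf G)^\top(\Theta+\sigma\mathbf G)-(|I_j|-1)\sigma^2I,\qquad\Theta^\top\Theta=mM_j,
\]
where $\mathbf G$ is an $(|I_j|-1)\times d_j$ standard normal matrix. Let $Q$ project onto the column space of $\Theta$, which has dimension at most $d$. For a unit vector $x$,
\[
2\sigma|x^\top\Theta^\top\mathbf Gx|\le\tfrac12\|\Theta x\|^2+2\sigma^2\|Q\mathbf G\|_{\mathrm{op}}^2 .
\]
Apply \eqref{eq:wishart} to $\mathbf G$, and to $Q\mathbf G$ in a basis of the range of $Q$. Apply \eqref{eq:norm} to $\bar X_j$. Since $d+L\lesssim m$ and $d+L\le2dL$, a large enough $C_1$ gives, with probability at least $1-5e^{-L}$,
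\begin{equation}\label{eq:sandwich}
\tfrac12M_j-\kappa\Pi_j\preceq\widehat M_j\preceq\tfrac32M_j+\kappa\Pi_j,\qquad\|\bar X_j-\bar\theta_j\|^2\le\frac{\kappa m}{|I_j|}.
\end{equation}

We draw two conclusions from these events. First, every retained unit eigenvector $x$ has $x^\top M_jx\ge\kappa$. Therefore
\begin{equation}\label{eq:dim}
d_{j+1}\le\frac{\tr M_j}\kappa\le\frac{(u+\sqrt L+\sqrt{d_j})\wedge H^2}\varepsilon .
\end{equation}
Second, every unit vector $x$ in the range of $\Pi_j-\Pi_{j+1}$ has $x^\top M_jx\le8\kappa$. Let $\bar\theta_S$ be the average of $\theta_k$ over $S$. As $S\subset I_j$, Jensen's inequality gives $s\{x^\top(\bar\theta_S-\bar\theta_j)\}^2\le8\kappa m$. Together with \eqref{eq:sandwich}, this yields
\begin{equation}\label{eq:discard}
\|(\Pi_j-\Pi_{j+1})(\bar X_j-\bar\theta_S)\|^2\le15\kappa m/s .
\end{equation}

\paragraph{Step 3: All rounds.}
Let $\mathcal E$ be the event that the bounds of Step 2 hold in every round. It is independent of the target copies, and $P(\mathcal E^c)\le9j_\star me^{-L}\lesssim1/m$.

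Put $d_\star=4/\varepsilon^2+2(u+\sqrt L)/\varepsilon\ge1$. On $\mathcal E$, inequality \eqref{eq:dim} gives $d_{j+1}\le d_\star\vee\sqrt{d_\star d_j}$. Hence
\[
d_{j_\star}\le d_\star\,d^{\,2^{-j_\star}}\le2d_\star,\qquad\text{and also}\qquad d_{j_\star}\le H^2/\varepsilon .
\]
If $\gamma=r^{-1/3}$, then $r\varepsilon^3\ge1$ and $r\varepsilon\ge1$, so the first bound gives $d_{j_\star}/r\lesssim\sqrt L\,\varepsilon+h^2$. If $\gamma=H/\sqrt r$, the second bound gives $d_{j_\star}/r\le\varepsilon$.

Sum \eqref{eq:discard} over the orthogonal pieces, and use $\|\bar\theta_S-\theta_0\|\le h$ and $j_\star\kappa\lesssim L\varepsilon$. We obtain
\[
\E\big[\|y_{l,u}-\theta_0\|^2\mathbf 1_{\mathcal E}\big]\le\frac{30j_\star\kappa m}s+2h^2+\frac2r\E[d_{j_\star}\mathbf 1_{\mathcal E}]\lesssim h^2+\frac{L\varepsilon m}s .
\]
On $\mathcal E^c$ use the candidate $X_0'$, which contributes $P(\mathcal E^c)\,2d/r\lesssim1/r\le\varepsilon$. By \eqref{eq:gsel} and $s\ge r$,
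\[
\E\|\widehat\theta-\theta_0\|^2\lesssim h^2+\frac{L\varepsilon m}s\lesssim\frac{L\varepsilon m}d\Big(h^2+\frac d{r+s}\Big).
\]
Minimizing over $S$ completes the proof. \qed

\end{document}
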